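\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,esint,enumitem}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=400pt,textheight=580pt]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{Mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pO}{\partial\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\divg}{div}

\begin{document}

\title[Exterior corkscrews and elliptic operators]{Exterior corkscrews and elliptic
operators with small oscillation: a direct proof}
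\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hofmann, Martell, Mayboroda, Toro and Zhao proved that a uniform domain with Ahlfors
regular boundary has exterior corkscrews, provided that it carries an elliptic operator
whose coefficients oscillate little on Whitney balls and whose elliptic measure is an
$A_\infty$ weight. We give a short proof of this theorem. A pigeonhole argument yields a
ball, tangent to the boundary from inside, in most of which the Green function is
comparable to the distance to the boundary. One integration by parts against the Poisson
kernel of a half-space then produces the exterior ball. The proof uses neither compactness
nor the constant coefficient case. It is local, and for bounded domains it also gives the
theorem for Dahlberg--Kenig--Pipher operators with large Carleson norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

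By the theorem of F. and M. Riesz, harmonic measure and arc length have the same null sets
on a rectifiable Jordan curve. The converse problem is to recover the geometry of a
boundary from the absolute continuity of its harmonic measure. For a uniform domain
$\Omega\subset\R^n$ with Ahlfors regular boundary, the scale-invariant form of this problem
has a complete answer (the terminology is explained in Section \ref{s:prelim}). If harmonic
measure is an $A_\infty$ weight with respect to the surface measure $\sigma$, then $\pO$ is
uniformly rectifiable \cite{HMU}. Uniform rectifiability forces exterior corkscrews
\cite{AHMNT}, and exterior corkscrews give back the $A_\infty$ property \cite{DJ,Sem}.

For an operator $L=-\divg(\A\nabla)$ some restriction on $\A$ is needed, since elliptic
measure can be singular in a smooth domain \cite{CFK}. Write $\delta(X)=\dist(X,\pO)$. In
Lipschitz domains, Kenig and Pipher \cite{KP} obtained the $A_\infty$ property from a
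Carleson measure condition on $|\nabla\A|^2\delta$. In the free boundary direction, Hofmann,
Martell and Toro \cite{HMT} derived exterior corkscrews from a stronger Carleson condition,
imposed on $|\nabla\A|$. The condition of Kenig and Pipher was reached by Hofmann, Martell,
Mayboroda, Toro and Zhao in two stages, a small constant theorem \cite{I} and an
extrapolation argument \cite{II}, which were published together in \cite{HMMTZ}. Our purpose
is to give an elementary proof of the small constant theorem.

We consider real matrices $\A$ with measurable entries such that
\begin{equation}\label{UE}
\langle\A(X)\xi,\xi\rangle\ge|\xi|^2,\qquad
|\langle\A(X)\xi,\zeta\rangle|\le\Lambda|\xi||\zeta|
\end{equation}
for a.e. $X\in\Omega$ and all $\xi,\zeta\in\R^n$. The \emph{allowable constants} are
$n\ge3$, $\Lambda\ge 1$, and the constants $M,C_1,C_{AR},C_0>1$ and $\theta\in(0,1)$ in the
following standing hypothesis.
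\begin{enumerate}[label=(H),leftmargin=1.2cm]
\item\label{H} $\Omega\subset\R^n$ is a bounded uniform domain with constants $M,C_1$, and
$\pO$ is Ahlfors regular with constant $C_{AR}$. The matrix $\A$ satisfies \eqref{UE}, and
the elliptic measure of $L=-\divg(\A\nabla)$ belongs to $A_\infty(\sigma)$ with constants
$C_0,\theta$.
\end{enumerate}
For $X\in\Omega$ we put $B_X=B(X,\delta(X)/2)$.

\begin{Mtheorem}[\cite{I}]
There are $N>1$ and $\epsilon>0$, determined by the allowable constants, with the following
property. If \ref{H} holds and
\begin{equation}\label{small}
\sup_{X\in\Omega}\fint_{B_X}|\nabla\A(Y)|\,\delta(Y)\,dY<\epsilon,
\end{equation}
then $\Omega$ satisfies the exterior corkscrew condition with constant $N$.
\end{Mtheorem}

In \cite{I} the matrix is also assumed to be symmetric, which we shall not need. What we
prove is a local statement about the mean oscillation
\[
\alpha(X)=\fint_{B_X}\big|\A(Y)-\langle\A\rangle_{B_X}\big|\,dY,
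\qquad \langle\A\rangle_{B_X}=\fint_{B_X}\A(Y)\,dY.
\]

\begin{theorem}\label{t:local}
There are $N\ge2$ and $\epsilon_0>0$, determined by the allowable constants, with the
following property. Assume \ref{H}, and let $q\in\pO$ and $0<r<\diam(\Omega)$. If
\begin{equation}\label{localsmall}
\alpha(X)\le\epsilon_0\quad\text{for all }X\in\Omega\cap B(q,r)\text{ with }\delta(X)\ge r/N,
\end{equation}
then $B(q,r)\setminus\overline\Omega$ contains a ball of radius $r/N$.
\end{theorem}

The Main Theorem follows by Poincar\'e's inequality. Since \eqref{localsmall} involves only
a bounded range of scales, we also recover, for bounded domains, the large constant theorem
of \cite{II,HMMTZ}.

\begin{corollary}\label{c:large}
Assume \ref{H}. Suppose that $\A\in W^{1,2}_{\rm loc}(\Omega)$ and that, for some
$C_\A<\infty$,
\begin{equation}\label{DKP}
\int_{B(q,r)\cap\Omega}|\nabla\A|^2\,\delta\,dX\le C_\A\,r^{n-1},
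\qquad q\in\pO,\quad 0<r<\diam(\Omega).
\end{equation}
Then $\Omega$ satisfies the exterior corkscrew condition, with a constant depending only on
$C_\A$ and the allowable constants.
\end{corollary}

In both situations $\pO$ is uniformly rectifiable, because this is true of every Ahlfors
regular boundary with interior and exterior corkscrews \cite{DJ}.

Let us compare the two proofs of the Main Theorem. The one in \cite{I,HMMTZ}, the only one
known to us, starts from a sequence of counterexamples. It extracts limits of the domains,
Green functions, surface measures, matrices and elliptic measures, checks that \ref{H}
survives in the limit, and then appeals to the constant coefficient case, that is, to
\cite{HMU,AHMNT} or to \cite{HMT}. Here we stay in the given domain and take three steps.
\begin{enumerate}[label=(\roman*),itemsep=0.1cm]
\item The $A_\infty$ property gives a ball $B\subset\Omega$, tangent to $\pO$, such that the
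Green function is comparable to $\delta$ in all of $B$ but a thin shell
(Lemma \ref{l:ball}).
\item Near the point of tangency $B$ resembles a half-space. Testing the equation with the
Poisson kernel of that half-space bounds the integral of $\delta(X)|X|^{-n}$ over the
bounding hyperplane, uniformly in the number of scales involved (Lemma \ref{l:carleman}).
\item At each scale with no exterior ball behind the hyperplane, a Harnack chain crosses the
hyperplane (Lemma \ref{l:cross}), and this adds a fixed amount to the integral. So the number
of such scales is bounded.
\end{enumerate}
Apart from textbook facts, we use only the two classical estimates in Lemma \ref{l:pde}.
These hold for all bounded measurable coefficients, whether or not $\pO$ is rectifiable.

\begin{remark}
Each step has antecedents. Passing to a region where the Green function is comparable to
$\delta$ is a standard use of $A_\infty$. It is combined with a different integration by
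parts in \cite{HMT}, which is the closest direct argument for variable coefficients. The
packing argument in (i) is of the kind familiar from \cite{DS}. Step (ii) is a form of
Carleman's formula for a half-plane (see \cite{Lev}), and is related to the linear behavior
of positive harmonic functions at a point with a tangent ball \cite[Chapter 11]{CS}. Tangent
balls were used to make the density of harmonic measure grow by Azzam \cite{Az}, for
boundaries of dimension larger than $n-1$. Pathak \cite{Pa} treats uniformly non-flat
boundaries without compactness, by adding up the contributions of many annuli around a point
of tangency. Both papers concern the Laplacian and the dimension of harmonic measure. The
observation that Harnack chains cannot cross a hyperplane lying close to $\pO$ is the idea by
which exterior corkscrews are found in \cite{AHMNT}. Finally, David and Mayboroda \cite{DM}
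exploit the fact that coefficients satisfying \eqref{DKP} are nearly constant at most
locations and scales, as we do for Corollary \ref{c:large}.
\end{remark}

\section{Preliminaries}\label{s:prelim}

Balls are open, and $\lambda B$ is the concentric dilate of a ball $B$. For $q\in\pO$ we set
$\Delta(q,r)=B(q,r)\cap\pO$, and $\sigma=\HH^{n-1}|_{\pO}$. The constants implicit in
$\lesssim$, $\gtrsim$, $\approx$ depend only on the allowable constants. Since $\Omega$ is
bounded, $\diam(\Omega)=\diam(\pO)$.

\begin{defn}
The boundary $\pO$ is \textbf{Ahlfors regular} with constant $C_{AR}$ if
$C_{AR}^{-1}r^{n-1}\le\sigma(\Delta(q,r))\le C_{AR}r^{n-1}$ whenever $q\in\pO$ and
$0<r<\diam(\Omega)$.
\end{defn}

By a covering argument, we then have $\sigma(B(X,r))\lesssim r^{n-1}$ for all $X\in\R^n$ and
all $r>0$.

\begin{defn}
The \textbf{interior corkscrew condition} with constant $M$ asks that, for $q\in\pO$ and
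$0<r<\diam(\Omega)$, the set $B(q,r)\cap\Omega$ contain a ball of radius $r/M$. The center of
such a ball is denoted by $A(q,r)$. The \textbf{exterior corkscrew condition} asks the same
of $B(q,r)\setminus\overline\Omega$.
\end{defn}

\begin{defn}\label{d:uniform}
A domain $\Omega$ is \textbf{uniform} with constants $M,C_1$ if it satisfies the interior
corkscrew condition with constant $M$, and any $X,Y\in\Omega$ are joined by a
\textbf{Harnack chain}. This is a sequence of at most
\[
M\Big(2+\log_2^+\frac{|X-Y|}{\min\{\delta(X),\delta(Y)\}}\Big)
\]
balls $B_k\subset\Omega$, the first containing $X$ and the last containing $Y$, such that
consecutive balls meet and $C_1^{-1}\diam(B_k)\le\dist(B_k,\pO)\le C_1\diam(B_k)$.
\end{defn}

Let $\omega^X$ be the elliptic measure of $L$ with pole $X$, which is a probability measure
on $\pO$. Let $G$ be the Green function, with the variables ordered so that $G(X,\cdot)$ is a
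continuous weak solution of $L^\top u=-\divg(\A^\top\nabla u)=0$ in $\Omega\setminus\{X\}$.

\begin{defn}\label{d:Ainfty}
The elliptic measure belongs to $A_\infty(\sigma)$ with constants $C_0,\theta$ if
\[
\frac{\omega^{A(q,r)}(E)}{\omega^{A(q,r)}(\Delta(y,t))}
\le C_0\Big(\frac{\sigma(E)}{\sigma(\Delta(y,t))}\Big)^\theta
\]
whenever $q,y\in\pO$, $0<r<\diam(\Omega)$, $B(y,t)\subset B(q,r)$ and $E\subset\Delta(y,t)$
is Borel.
\end{defn}

The next two estimates go back to \cite{Bo} and to \cite{CFMS,JK}. They are proved in the
present generality in \cite[Section 15]{DFM}; see also \cite{AHMT}.

\begin{lemma}\label{l:pde}
Let $\Omega$ be a bounded uniform domain with Ahlfors regular boundary and let $\A$ satisfy
\eqref{UE}. Let $y\in\pO$ and $0<t<\diam(\Omega)$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.1cm]
\item $\omega^{A(y,t)}(\Delta(y,t))\gtrsim1$.
\item If $B(Y,t/3)\subset B(y,t)\cap\Omega$ and $X\in\Omega\setminus B(y,4t)$, then
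$G(X,Y)\approx t^{2-n}\,\omega^X(\Delta(y,t))$.
\end{enumerate}
\end{lemma}

Part (b) is the usual comparison at a corkscrew point, applied with $\max\{M,3\}$ in place of
$M$.

All our hypotheses are preserved by translations, rotations and dilations, and we use these
freely. From now on \ref{H} is in force.

\section{Selection argument}\label{s:select}

This is the only section in which the $A_\infty$ property is used. The important feature of
the lemma below is that $K$ does not depend on $\eta$.

\begin{lemma}\label{l:ball}
There is $K\ge1$, depending only on the allowable constants, and for each $\eta\in(0,1)$
there is $\tau\in(0,1)$, depending only on these and on $\eta$, such that the following
holds. Given $q\in\pO$ and $0<r<\diam(\Omega)$, there are a ball
$B=B(X_1,\delta(X_1))\subset\Omega$ with $2B\subset B(q,r)$ and $\delta(X_1)\ge\tau r$, and a
continuous weak solution $u$ of $L^\top u=0$ in $B$, such that
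\begin{equation}\label{linear}
K^{-1}\delta(Y)\le u(Y)\le K\delta(Y),\qquad Y\in(1-\eta)B.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $r=2$. Put $\Delta=\Delta(q,1)$, $X_0=A(q,1)$, $\omega=\omega^{X_0}$ and
$u=G(X_0,\cdot)$. By Lemma \ref{l:pde}(a) and Definition \ref{d:Ainfty},
\begin{equation}\label{Ainf}
\omega(\Delta)\gtrsim1,\qquad
\omega(E)\lesssim\sigma(E)^\theta\quad\text{for Borel }E\subset\Delta.
\end{equation}

\smallskip
\noindent\textbf{Step 1: A large set on which $\omega$ has density about $1$.}
For $\kappa>1$ let
\begin{align*}
E_+&=\{y\in\Delta:\ \omega(\Delta(y,t))>\kappa\,t^{n-1}\text{ for some }t\in(0,1)\},\\
E_-&=\{y\in\Delta:\ \omega(\Delta(y,t))<\kappa^{-1}t^{n-1}\text{ for some }t\in(0,1)\}.
\end{align*}
These sets are Borel, since rational $t$ suffice. By Vitali's lemma there are disjoint balls
$B(y_i,t_i)$, with $y_i,t_i$ as in the definition of $E_+$, whose dilates by $5$ cover $E_+$.
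Thus
\[
\sigma(E_+)\lesssim\sum_it_i^{n-1}\le\kappa^{-1}\sum_i\omega(\Delta(y_i,t_i))\le\kappa^{-1}.
\]
Likewise, $E_-$ is covered by balls $B(y_i,t_i)$, with $y_i,t_i$ as in its definition, such
that the balls $B(y_i,t_i/5)$ are disjoint. Thus
\[
\omega(E_-)\le\kappa^{-1}\sum_it_i^{n-1}\lesssim\kappa^{-1}\sigma(\Delta(q,2))
\lesssim\kappa^{-1}.
\]
By \eqref{Ainf}, $\omega(E_+\cup E_-)\lesssim\kappa^{-\theta}$. Fix $\kappa$, depending only
on the allowable constants, so that $F=\Delta\setminus(E_+\cup E_-)$ has
$\omega(F)\ge\omega(\Delta)/2$. Using \eqref{Ainf} again, we obtain
\begin{equation}\label{F}
\sigma(F)\gtrsim1,\qquad
\omega(\Delta(y,t))\approx t^{n-1}\quad\text{for }y\in F,\ 0<t<1.
\end{equation}

\smallskip
\noindent\textbf{Step 2: A surface ball in which $F$ is almost dense.}
Let $\gamma=\eta/(2M)$, and for $k\ge0$ put
\[
s_k=\frac{(\gamma/6)^k}{20M},\qquad S_k=\{y\in\pO:\ 3s_{k+1}<\dist(y,F)<3s_k\}.
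\]
The sets $S_k$ are disjoint subsets of $\Delta(q,2)$. Call $k$ \emph{bad} if for every
$x\in F$ there is $z\in\Delta(x,2s_k)$ with $\dist(z,F)\ge\gamma s_k$. For such $x$ and $z$
we have $\Delta(z,\gamma s_k/2)\subset S_k\cap B(x,3s_k)$. So if $k$ is bad, Fubini's theorem
gives
\[
(\gamma s_k)^{n-1}\sigma(F)\lesssim\int_F\sigma\big(S_k\cap B(x,3s_k)\big)\,d\sigma(x)
\lesssim s_k^{n-1}\sigma(S_k),
\]
whence $\sigma(S_k)\gtrsim\gamma^{n-1}$. The number of bad indices is therefore
$\lesssim\gamma^{1-n}$, and some $k\lesssim\gamma^{1-n}$ is not bad. With $s=s_k$, this means
that there is $x\in F$ such that
\begin{equation}\label{dense}
\dist(z,F)<\gamma s\quad\text{for all }z\in\Delta(x,2s).
\end{equation}

\smallskip
\noindent\textbf{Step 3: The ball.}
Let $X_1=A(x,s/2)$ and $B=B(X_1,\delta(X_1))$. Then $s/(2M)\le\delta(X_1)<s/2$, so that
$B\subset B(x,s)$ and $2B\subset B(q,2)$. The bound on $k$ gives the required lower bound for
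$\delta(X_1)$. Since $\delta(X_0)\ge1/M>12s$, the function $u$ is a solution in $B$.

Let $Y\in(1-\eta)B$, so that $\gamma s\le\eta\delta(X_1)\le\delta(Y)<s$. A point $z\in\pO$
nearest to $Y$ lies in $\Delta(x,2s)$. By \eqref{dense} there is $y\in F$ with
$|Y-y|<2\delta(Y)$. If $t=3\delta(Y)$, then $B(Y,t/3)\subset B(y,t)\cap\Omega$ and
$4t<12s<\delta(X_0)<1$. Lemma \ref{l:pde}(b) and \eqref{F} now give
\[
u(Y)\approx t^{2-n}\omega(\Delta(y,t))\approx t\approx\delta(Y),
\]
with constants that do not involve $\eta$.
\end{proof}

\section{Tangent half-balls}\label{s:half}

\subsection{Normalization}
Let $R\ge2$ be a parameter, to be fixed in Section \ref{s:proof}. No implicit constant in
this section depends on $R$. Set
\begin{equation}\label{param}
\rho=3R^2,\qquad\eta=\frac1{2\rho},\qquad\epsilon_0=R^{-3n-3}.
\end{equation}
Given $q$ and $r$, let $B$ and $u$ be as in Lemma \ref{l:ball} for this $\eta$. The closure
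of $B$ meets $\pO$. After a rigid motion and a dilation, we may therefore assume that
\[
B=B\big((\rho-2)e_n,\rho\big),\qquad -2e_n\in\pO.
\]
We multiply $u$ by the factor of the dilation, so that \eqref{linear} is preserved. Writing
$X=(x_1,\dots,x_n)$, define
\[
H=\{x_n=0\},\qquad D=\{|X|\le2R,\ x_n\ge0\},\qquad D^*=\{X:\dist(X,D)<1/2\}.
\]
If $X\in D$, then $|X-(\rho-2)e_n|^2\le4R^2+(\rho-2)^2\le(\rho-1)^2$. Consequently
\begin{equation}\label{geom}
D^*\subset(1-\eta)B,\qquad\delta\ge1\text{ on }D,\qquad
\delta(X)\le|X|+2\text{ for all }X.
\end{equation}

\subsection{An inequality of Carleman type}

\begin{lemma}\label{l:carleman}
If $\alpha\le\epsilon_0$ on $D$, then
\begin{equation}\label{carleman}
\int_{H\cap\{1\le|X|\le R\}}\frac{\delta(X)}{|X|^n}\,d\HH^{n-1}(X)\le C_2,
\end{equation}
where $C_2$ depends only on the allowable constants.
\end{lemma}

\begin{proof}
We first freeze the coefficients. Let $\A_0$ be the average of $\A$ over the ball $B_X$ with
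$X=0$. It satisfies \eqref{UE}. For $X\in D$ the radius of $B_X$ lies between $1/2$ and $2R$,
so
\[
\int_{B_X}|\A-\langle\A\rangle_{B_X}|\,dY\lesssim R^n\epsilon_0 .
\]
If $X,X'\in D$ and $|X-X'|\le1/4$, then $B_X\cap B_{X'}$ contains $B(X,1/4)$, and hence
$|\langle\A\rangle_{B_X}-\langle\A\rangle_{B_{X'}}|\lesssim R^n\epsilon_0$. Moving along the
segment from $0$ to $X$, we get $|\langle\A\rangle_{B_X}-\A_0|\lesssim R^{n+1}\epsilon_0$.
Now cover $D$ by $\lesssim R^n$ balls $B(X,1/2)$ with $X\in D$. As $\A$ is bounded, we obtain
\begin{equation}\label{freeze}
\int_D|\A-\A_0|^2\,dX\lesssim\int_D|\A-\A_0|\,dX\lesssim R^{2n+1}\epsilon_0 .
\end{equation}
Also, Caccioppoli's inequality, \eqref{linear} and \eqref{geom} give
\begin{equation}\label{cacc}
\int_D|\nabla u|^2\,dX\lesssim\int_{D^*}u^2\,dX\lesssim R^{n+2}.
\end{equation}

Next we define the test function. Let $S$ be the symmetric part of $\A_0$, and let
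\[
P(X)=\frac{x_n}{\langle S^{-1}X,X\rangle^{n/2}}.
\]
In the variable $Y=S^{-1/2}X$ this is a linear function divided by $|Y|^n$, which is
harmonic. Hence $\divg(\A_0\nabla P)=\divg(S\nabla P)=0$ away from the origin. Choose
$\chi\in C_c^\infty(\{1/2<|X|<2R\})$ with $0\le\chi\le1$, with $\chi=1$ on
$\{1\le|X|\le R\}$, and with $|\nabla^k\chi|\lesssim|X|^{-k}$ for $k=1,2$. Then
$\varphi=\chi P$ is smooth and $|\nabla\varphi|\lesssim1$. Moreover,
\begin{equation}\label{phi}
|\divg(\A_0\nabla\varphi)|\lesssim|X|^{-n-1}\mathbf 1_T,\qquad
T=\{1/2\le|X|\le1\}\cup\{R\le|X|\le2R\},
\end{equation}
and on $H$, by \eqref{UE},
\begin{equation}\label{flux}
\langle\A_0\nabla\varphi,e_n\rangle
=\frac{\chi\,\langle\A_0e_n,e_n\rangle}{\langle S^{-1}X,X\rangle^{n/2}}\ge\frac{\chi}{|X|^n}.
\end{equation}

Since $\varphi$ vanishes on $\partial D$, the function $\varphi\mathbf 1_D$ is Lipschitz and
has compact support in $B$. The equation for $u$ thus gives
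$\int_D\langle\nabla u,\A\nabla\varphi\rangle\,dX=0$. Apply the divergence theorem in $D$ to
the vector field $u\A_0\nabla\varphi$, which is continuous, belongs to $W^{1,2}$, and
vanishes near $\{|X|=2R\}$. The result is
\[
\int_{H\cap D}u\,\langle\A_0\nabla\varphi,e_n\rangle\,d\HH^{n-1}
=-\int_Du\divg(\A_0\nabla\varphi)\,dX+\int_D\langle\nabla u,(\A-\A_0)\nabla\varphi\rangle\,dX.
\]
By \eqref{linear} and \eqref{flux}, the left side is at least $K^{-1}$ times the integral in
\eqref{carleman}. On $T\cap D$ we have $0<u\le K(|X|+2)\le5K|X|$, so by \eqref{phi} the first
term on the right is $\lesssim\int_T|X|^{-n}\,dX\lesssim1$. By the Cauchy--Schwarz
inequality, \eqref{freeze} and \eqref{cacc}, the second term is
$\lesssim(R^{3n+3}\epsilon_0)^{1/2}=1$.
\end{proof}

\subsection{Crossing the hyperplane}

\begin{lemma}\label{l:cross}
There is $b\ge2$, depending only on $M$ and $C_1$, with the following property. If
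$4b\le t\le R$ and $B(-te_n,t/4)$ meets $\overline\Omega$, then $H$ contains an
$(n-1)$-dimensional disc of radius $t/b$ on which
\[
\delta(X)\ge\frac tb\qquad\text{and}\qquad\frac t{2b}\le|X|\le bt .
\]
\end{lemma}

\begin{proof}
The point $te_n$ lies in $B$, and $\delta(te_n)=t+2\in[t,2t]$. If
$B(-te_n,t/4)\subset\Omega$, let $Y=-te_n$. Otherwise this ball contains a point $p\in\pO$,
and we let $Y=A(p,t/4)$; note that $t<\rho<\diam(\Omega)$. In both cases
\[
Y\in\Omega\cap B(-te_n,t/2),\qquad\delta(Y)\ge\frac t{4M}.
\]
Hence $te_n$ and $Y$ are joined by a Harnack chain of at most $M(2+\log_2(10M))$ balls. On
each of these balls, $\sup\delta\le(1+C_1)\inf\delta$ and the diameter is at most
$C_1\inf\delta$. It follows that there is $b\ge2$, depending only on $M$ and $C_1$, such that
$\delta(Z)\ge2t/b$ and $|Z|\le bt/2$ for all $Z$ in the union of the chain.

This union is connected and has points on both sides of $H$, so it contains a point $Z\in H$.
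On the disc $H\cap B(Z,t/b)$ we have $\delta(X)\ge t/b$ and $|X|\le bt$. Finally,
\eqref{geom} and $t\ge4b$ give $|X|\ge t/b-2\ge t/(2b)$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Let $v$ be the volume of the unit ball of $\R^{n-1}$. Fix an integer $J>C_2b^{2n}/v$, and
take $R=(2b)^{2J+1}$. This determines $\rho$, $\eta$ and $\epsilon_0$ by \eqref{param}, and
then $\tau$ by Lemma \ref{l:ball}. Set $N=\rho/\tau$. All these numbers depend only on the
allowable constants.

Let $q,r$ satisfy \eqref{localsmall}, and normalize as in Section \ref{s:half}. In the new
coordinates $B$ has radius $\rho\ge\tau r$, so $r/N\le1$. Since
$D\subset\Omega\cap B(q,r)$ and $\delta\ge1$ on $D$, we have $\alpha\le\epsilon_0$ on $D$.
Thus \eqref{carleman} holds.

Let $t_j=(2b)^{2j}$ for $1\le j\le J$, so that $4b\le t_j\le R$. Suppose that all the balls
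$B(-t_je_n,t_j/4)$ meet $\overline\Omega$. The $j$-th disc given by Lemma \ref{l:cross} lies
in the annulus $\{(2b)^{2j-1}\le|X|<(2b)^{2j+1}\}$. These annuli are disjoint and contained
in $\{1\le|X|\le R\}$. Each disc contributes at least
\[
v\Big(\frac{t_j}b\Big)^{n-1}\cdot\frac{t_j}b\cdot(bt_j)^{-n}=v\,b^{-2n}
\]
to the integral in \eqref{carleman}. Hence $Jvb^{-2n}\le C_2$, contrary to the choice of $J$.

So one of the balls $B(-t_je_n,t_j/4)$ is disjoint from $\overline\Omega$. Its radius is at
least $1\ge r/N$. It is contained in $2B\subset B(q,r)$, because $\rho+5R/4\le2\rho$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
On $B_X$ we have $\delta\ge\delta(X)/2$. Poincar\'e's inequality therefore gives
\begin{equation}\label{poinc}
\alpha(X)\le C_n\fint_{B_X}|\nabla\A(Y)|\,\delta(Y)\,dY,
\end{equation}
with $C_n$ depending only on $n$. If \eqref{small} holds with $\epsilon=\epsilon_0/C_n$, then
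Theorem \ref{t:local} applies to every $q\in\pO$ and every $0<r<\diam(\Omega)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:large}]
Let $N$ and $\epsilon_0$ be as in Theorem \ref{t:local}, and let
$d\mu=|\nabla\A|^2\delta\,dX$ on $\Omega$. Fix $q$ and $r$; by scaling we may take $r=1$. For
$k\ge1$ put $r_k=(4N)^{-k}$ and
\[
U_k=\{Y\in\Omega\cap B(q,1):\ r_k/(2N)<\delta(Y)<2r_k\}.
\]
These sets are disjoint. Given an integer $m\ge1$, \eqref{DKP} thus provides $k\le m$ with
$\mu(U_k)\le C_\A/m$. By Fubini's theorem,
\[
\int_{\Delta(q,1/2)}\mu\big(U_k\cap B(x,2r_k)\big)\,d\sigma(x)\lesssim r_k^{n-1}\mu(U_k),
\]
so there is $x\in\Delta(q,1/2)$ with $\mu(U_k\cap B(x,2r_k))\lesssim r_k^{n-1}C_\A/m$.

If $X\in\Omega\cap B(x,r_k)$ and $\delta(X)\ge r_k/N$, then $B_X\subset U_k\cap B(x,2r_k)$.
By \eqref{poinc} and the Cauchy--Schwarz inequality,
\[
\alpha(X)^2\lesssim\delta(X)^{1-n}\mu(B_X)\lesssim N^{n-1}C_\A/m .
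\]
Choose $m$, depending only on $C_\A$ and the allowable constants, so that this forces
$\alpha(X)\le\epsilon_0$. Theorem \ref{t:local}, applied to $x$ and $r_k$, gives a ball of
radius $r_k/N\ge(4N)^{-m}/N$ in
$B(x,r_k)\setminus\overline\Omega\subset B(q,1)\setminus\overline\Omega$.
\end{proof}

\end{document}
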